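\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\opA}{\mathcal{A}}
\newcommand{\opT}{\mathcal{T}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\uac}{\boldsymbol{u}}
\newcommand{\normal}{\boldsymbol{n}}
\newcommand{\dir}{\boldsymbol{\nu}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nb}[1]{\lvert #1\rvert_{\Gamma}}
\DeclareMathOperator{\opDiv}{div}

\title{A time-domain proof of asymptotic stability for the wave equation
with delayed and diffusive impedance boundary conditions}
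\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Monteghetti, Haine, and
Matignon on the asymptotic stability of the wave equation in a bounded Lipschitz
open set, with an impedance made of time-delayed, derivative, standard diffusive,
and extended diffusive terms. The four terms are treated at once, in the time
domain. Dissipation forces the boundary data to decay, and this decay is carried
to the interior by testing against real exponentials, which turns the wave
equation into a scalar first-order differential equation. No spectral stability
theorem, Fredholm alternative, or unique continuation result is needed. The
argument yields a necessary and sufficient condition, which corrects the original
statement for one limiting value of the delay coefficient.
\end{abstract}

\section{Introduction}

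This paper is about the long-time behavior of waves enclosed by an absorbing wall
with memory. Such a wall is described by an impedance boundary condition (IBC),
which expresses the pressure as a causal convolution of the normal velocity. Two
kinds of memory are common in acoustics and electromagnetics: time delays, which
account for propagation inside the wall, and completely monotone kernels, which
account for viscous or thermal losses and include the fractional ones.

Delayed boundary damping was studied by Nicaise and Pignotti \cite{NP}, who
represent the delay by a transport equation. They obtain exponential stability
when the undelayed term dominates, and instability for suitable delays when it
does not. Integrable completely monotone kernels are covered in \cite{DFMP}, and
the corresponding decay rates in \cite{Stahn}. For fractional kernels, Matignon
and Prieur \cite{MP05,MP14} combined diffusive realizations \cite{Montseny} with
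the Arendt--Batty--Lyubich--V\~u (ABLV) theorem \cite{AB,LV}.

Monteghetti, Haine, and Matignon \cite{MHM} extended this approach to Lipschitz
sets in any dimension and to sums of delayed, derivative, and diffusive terms.
For each class of kernels in turn, they solve the resolvent equation on the
punctured imaginary axis and apply the ABLV theorem. Solvability comes from the
Fredholm alternative, and the required uniqueness from the Rellich identity and
elliptic regularity. The invariance principle is set aside in
\cite[App.~B]{MHM} because the orbits are not known to be precompact.

The later general results we know of also rest on the frequency domain. Nicaise,
Paunonen, and Seifert \cite{NPS} bound the resolvent of a passive boundary
coupling in terms of that of a damped reference problem, which must be analyzed
separately. Bomisso \cite{Bomisso} obtains sharp rates for completely monotone
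memory acting through a bounded operator, a setting that excludes boundary
traces.

Our aim is to prove the theorem of \cite{MHM} directly from the energy balance.
The resolvent equation is solved only at $s=1$, where it is coercive. Beyond the
generation of the semigroup, the tools are the compactness of
$H^1(\Omega)\subset L^2(\Omega)$ and the Stone--Weierstrass theorem. The key step
is Lemma~\ref{lem:interior}, which shows in a few lines that a regular bounded
wave decays as soon as its boundary data do.

Several ingredients are borrowed. The realizations, their energy balances, and
the variational problem at $s=1$ are those of \cite{MHM} and its predecessors.
Lemma~\ref{lem:barbalat} is a form of Barb\u{a}lat's lemma \cite{Barbalat}, and
Lemma~\ref{lem:range} is the classical step in the mean ergodic theorem
\cite{RSN}. Proving decay on the range of an operator that cancels the undamped
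frequencies is the pattern of the Katznelson--Tzafriri theorems \cite{KT,ESZ},
although these theorems are not used. Real exponentials are familiar test
functions in inverse problems, notably in Ikehata's enclosure method
\cite{Ikehata}. The contribution of this paper is their use for stability and the
resulting proof.

Section~\ref{sec:model} sets up the model and states the theorem.
Section~\ref{sec:wp} constructs the semigroup, and Section~\ref{sec:stab} proves
its stability. The textbook results that we quote are stated in
Appendix~\ref{app:misc}.

\subsection*{Notation}

Hilbert spaces are complex, and vectors of $\mathbb{C}^d$ are written in bold. The
set $\Omega\subset\R^d$, $d\geq1$, is open and bounded, with Lipschitz boundary
$\Gamma$ and outward unit normal $\normal$. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$ or $L^2(\Omega)^d$,
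and $(\cdot,\cdot)_\Gamma$ and $\nb{\cdot}$ for those of
$U\coloneqq L^2(\Gamma)$. Integrals with respect to $\xi$ are over $(0,\infty)$,
and an arrow denotes convergence in norm as $t\to\infty$.

\section{Model, strategy, and preliminary results}\label{sec:model}

We consider the system
\begin{equation}\label{eq:wave}
\partial_t\uac+\nabla p=\boldsymbol{0},\quad
\partial_t p+\opDiv\uac=0\quad\text{in }\Omega,\qquad
p=z\star(\uac\cdot\normal)\quad\text{on }\Gamma,
\end{equation}
where the kernel $z$ has the Laplace transform
\begin{equation}\label{eq:z}
\hat z(s)=z_0+z_\tau e^{-\tau s}+z_1s
+\int\frac{\dd\mu_1(\xi)}{s+\xi}+\int\frac{s\dd\mu_2(\xi)}{s+\xi}.
\end{equation}
The two integrals are the standard and the extended diffusive terms. The
following assumption is in force throughout.

\begin{assumption}\label{ass}
The coefficients are real, with $\tau>0$, $z_0\geq|z_\tau|$, and $z_1\geq0$. The
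$\mu_j$ are positive Borel measures on $(0,\infty)$ with
$\int(1+\xi)^{-1}\dd\mu_j<\infty$. Some of the terms in \eqref{eq:z} may be
absent, but not all of them, so that $\hat z(1)>0$.
\end{assumption}

\subsection{Abstract realization}

The memory of the wall is the variable $m=(\chi,\eta,\varphi,\psi)$ in the space
\begin{gather*}
M\coloneqq L^2(-\tau,0;U)\times U\times L^2(\mu_1;U)\times L^2(\xi\mu_2;U),\\
\|m\|_M^2\coloneqq z_0\int_{-\tau}^0\nb{\chi}^2\dd\theta+z_1\nb{\eta}^2
+\int\nb{\varphi}^2\dd\mu_1+\int\xi\nb{\psi}^2\dd\mu_2 .
\end{gather*}
A component whose weight is zero is deleted, along with the equations and terms
in which it appears. The state is $X=(\uac,p,m)$ in the Hilbert space
\[
H\coloneqq\nabla H^1(\Omega)\times L^2(\Omega)\times M,\qquad
\|X\|_H^2\coloneqq\|\uac\|^2+\|p\|^2+\|m\|_M^2.
\]
Given $X$ and $\dot X=(\dot\uac,\dot p,\dot m)$ in $H$, we say that
$X\in\dom(\opA)$ and $\opA X=\dot X$ if $p\in H^1(\Omega)$,
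$\chi\in H^1(-\tau,0;U)$, and there is $v\in U$ such that
\begin{gather}
\dot\uac=-\nabla p,\qquad
(\uac,\nabla q)-(\dot p,q)=(v,q)_\Gamma\quad\text{for all }q\in H^1(\Omega),
\label{eq:A1}\\
\dot\chi=\partial_\theta\chi,\quad\chi(0)=v,\quad\eta=v,\quad
\dot\varphi=v-\xi\varphi,\quad\dot\psi=v-\xi\psi,\label{eq:A2}\\
p|_\Gamma=z_0v+z_\tau\chi(-\tau)+z_1\dot\eta
+\int\varphi\dd\mu_1+\int\dot\psi\dd\mu_2.\label{eq:A3}
\end{gather}
The second identity in \eqref{eq:A1} means that $\dot p=-\opDiv\uac$ and that $v$
is the normal velocity $\uac\cdot\normal$. Thus $X$ determines $\dot X$, the
component $\dot\eta$ being given by the IBC \eqref{eq:A3} when $z_1>0$.

Both diffusive variables obey a relation $\dot\phi=v-\xi\phi$. Writing it as
$(1+\xi)\phi=v+(\phi-\dot\phi)$ and as
$(1+\xi)\dot\phi=v-\xi(\phi-\dot\phi)$, we get
\begin{align}
(1+\xi)\nb{\phi}^2&\leq\frac{2\nb{v}^2}{1+\xi}+2\nb{\phi-\dot\phi}^2,
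\label{eq:E1}\\
(1+\xi)\nb{\dot\phi}^2&\leq\frac{2\nb{v}^2}{1+\xi}+2\xi\nb{\phi-\dot\phi}^2.
\label{eq:E2}
\end{align}
By \eqref{eq:E1} for $\varphi$ and \eqref{eq:E2} for $\psi$, the integrals
$\int(1+\xi)\nb{\varphi}^2\dd\mu_1$ and $\int(1+\xi)\nb{\dot\psi}^2\dd\mu_2$ are
finite. By the Cauchy--Schwarz inequality, those in \eqref{eq:A3} therefore
converge absolutely.

\begin{rem}[Agreement with \cite{MHM}]
The operator $\opA$ is the aggregate of the realizations in
\cite[\S\S\,3--6]{MHM}. The weighted integrability just obtained is part of the
domains defined there, and $v\in U$ is shown there to hold on these domains. The
other positive weights allowed in \cite{MHM} for $\chi$ give equivalent norms. If
$z_\tau=0$, then $\chi$ does not act on the other components and may be
discarded. As for the endpoint $\xi=0$, an atom of $\mu_2$ there would only add
to $z_0$, whereas an atom of $\mu_1$ would make constant pressures stationary and
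rule out stability.
\end{rem}

\subsection{Statement and strategy}

One limiting case must be singled out.

\begin{defn}[Critical and resonant impedances]
The impedance \eqref{eq:z} is \emph{critical} if $z_\tau=z_0>0$ and
$\mu_1=\mu_2=0$. It is \emph{resonant} if it is critical and there are
$\omega\in\R$ with $e^{i\omega\tau}=-1$ and $p\in H^1(\Omega)\setminus\{0\}$ such
that
\begin{equation}\label{eq:res}
-\Delta p=\omega^2p\ \text{ in }\Omega,\qquad\partial_np\in U,\qquad
p+z_1\partial_np=0\ \text{ on }\Gamma.
\end{equation}
\end{defn}

\begin{thm}\label{thm:main}
The operator $\opA$ generates a strongly continuous semigroup of contractions
$\opT(t)$ on $H$. We have $\opT(t)X_0\to0$ for every $X_0\in H$ if and only if
the impedance is not resonant and
\begin{equation}\label{eq:S}
z_0+z_\tau>0\quad\text{or}\quad\mu_1\neq0\quad\text{or}\quad
\int\frac{\dd\mu_2}{\xi}=\infty.
\end{equation}
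\end{thm}

The three alternatives in \eqref{eq:S} are the standing hypotheses of Sections 3,
4, and 5 of \cite{MHM}, respectively. Theorem~\ref{thm:main} thus covers each of
these classes and all their sums, with or without a derivative term. The only
exception is that of resonant impedances, which are not excluded in \cite{MHM}
but for which stability is false.

\begin{example}[Resonance]\label{ex:res}
Let $\Omega=(0,1)$ and $\hat z(s)=1+e^{-s}$. The functions
$u=\cos\pi t\cos\pi x$ and $p=\sin\pi t\sin\pi x$ solve the wave equation. On
$\Gamma$ they satisfy $p=0=u(t)+u(t-1)$, so that the IBC holds, and they do not
decay. The resolvent argument of \cite[\S\,3]{MHM} divides by $\hat z(i\omega)$,
which vanishes here at $\omega=\pi$. Undamped solutions of this kind are known
from \cite{NP}.
\end{example}

The proof of stability follows the decay from the wall to the interior. The
dissipation rate tends to zero, and so does $v$ after a differentiation in time
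or, in the critical case, after the addition of a shifted copy. Next come the
memory and the boundary pressure, and then $(\uac,p)$. A density argument finally
removes the differentiations and the shift.

\subsection{Two elementary lemmas}

\begin{lem}\label{lem:barbalat}
Let $f$ be a $C^2$ function from $[0,\infty)$ to a Banach space. If $f$ has a
limit at infinity and $f''$ is bounded, then $f'\to0$.
\end{lem}
\begin{proof}
Taylor's formula gives $\|f'(t)\|\leq h^{-1}\|f(t+h)-f(t)\|+h\sup\|f''\|$ for
$h>0$. Let $t\to\infty$, then $h\to0$.
\end{proof}

\begin{lem}\label{lem:range}
If $K$ is a contraction on $H$ and $I-K$ is injective, then $I-K$ has dense
range.
\end{lem}
\begin{proof}
If $Y$ is orthogonal to the range, then $(KY,Y)_H=\|Y\|_H^2$. Hence
$\|KY-Y\|_H^2=\|KY\|_H^2-\|Y\|_H^2\leq0$, and $Y=0$.
\end{proof}

\section{Well-posedness}\label{sec:wp}

\begin{lem}[Dissipativity]\label{lem:diss}
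For $X\in\dom(\opA)$, the dissipation rate $D(X)\coloneqq-\Re(\opA X,X)_H$ is
\begin{equation}\label{eq:D}
D(X)=Q+\int\xi\nb{\varphi}^2\dd\mu_1+\int\nb{\dot\psi}^2\dd\mu_2,
\end{equation}
where
\[
Q\coloneqq\frac{z_0}{2}\bigl(\nb{v}^2+\nb{\chi(-\tau)}^2\bigr)
+z_\tau\Re(\chi(-\tau),v)_\Gamma\geq\frac{z_0-|z_\tau|}{2}\nb{v}^2\geq0.
\]
\end{lem}
\begin{proof}
Taking $q=p$ in \eqref{eq:A1} shows that
$D(X)=\Re(p,v)_\Gamma-\Re(\dot m,m)_M$. By \eqref{eq:A2},
\begin{align*}
\Re(\dot m,m)_M={}&\frac{z_0}{2}\bigl(\nb{v}^2-\nb{\chi(-\tau)}^2\bigr)
+z_1\Re(\dot\eta,v)_\Gamma\\
&+\Re\int(v-\xi\varphi,\varphi)_\Gamma\dd\mu_1
+\Re\int(\dot\psi,v-\dot\psi)_\Gamma\dd\mu_2 .
\end{align*}
Inserting \eqref{eq:A3} in $\Re(p,v)_\Gamma$ and subtracting gives \eqref{eq:D}.
\end{proof}

\begin{lem}[Surjectivity]\label{lem:surj}
The operator $I-\opA$ is onto. Moreover, there is a bounded operator
$L\colon M\to U$ such that
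\begin{equation}\label{eq:L}
p|_\Gamma=\hat z(1)v+L(m-\dot m)\quad\text{for all }X\in\dom(\opA).
\end{equation}
\end{lem}
\begin{proof}
Given $v\in U$ and $f=(f_\chi,f_\eta,f_\varphi,f_\psi)\in M$, the equations
\eqref{eq:A2} with $\dot m=m-f$ have the unique solution $m\in M$ given by
\begin{equation}\label{eq:m}
\chi(\theta)=e^\theta v+\int_\theta^0e^{\theta-\sigma}f_\chi(\sigma)\dd\sigma,
\quad\eta=v,\quad\varphi=\frac{v+f_\varphi}{1+\xi},\quad
\psi=\frac{v+f_\psi}{1+\xi}.
\end{equation}
For this $m$, the right-hand side of \eqref{eq:A3} equals $\hat z(1)v+Lf$, where
\[
Lf\coloneqq z_\tau\int_{-\tau}^0e^{-\tau-\sigma}f_\chi(\sigma)\dd\sigma
-z_1f_\eta+\int\frac{f_\varphi}{1+\xi}\dd\mu_1
-\int\frac{\xi f_\psi}{1+\xi}\dd\mu_2 .
\]
The operator $L$ is bounded by the Cauchy--Schwarz inequality and
Assumption~\ref{ass}. This proves \eqref{eq:L}.

Now let $F=(\boldsymbol{f}_u,f_p,f)\in H$. Since $\hat z(1)>0$, the Riesz
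representation theorem provides $p\in H^1(\Omega)$ such that, for all
$q\in H^1(\Omega)$,
\[
(\nabla p,\nabla q)+(p,q)+\hat z(1)^{-1}(p-Lf,q)_\Gamma
=(\boldsymbol{f}_u,\nabla q)+(f_p,q).
\]
Set $\uac\coloneqq\boldsymbol{f}_u-\nabla p$ and
$v\coloneqq\hat z(1)^{-1}(p|_\Gamma-Lf)$, and define $m$ by \eqref{eq:m}. Then
$X=(\uac,p,m)$ and $\dot X\coloneqq X-F$ satisfy \eqref{eq:A1}--\eqref{eq:A3}.
\end{proof}

By the Lumer--Phillips theorem, $\opA$ generates a semigroup of contractions
$\opT(t)$. We call the orbit $X(t)=\opT(t)X_0$ \emph{smooth} if $X_0$ belongs to
the dense subspace $\dom(\opA^\infty)\coloneqq\bigcap_j\dom(\opA^j)$. Along a
smooth orbit the dot is the time derivative, and $\dot X$ is again a smooth
orbit.

By \eqref{eq:A1} and \eqref{eq:L}, both $p\in H^1(\Omega)$ and $v\in U$ depend
continuously on $X\in\dom(\opA)$ for the graph norm. Along a smooth orbit they
are therefore $C^\infty$ functions of $t$, bounded together with each of their
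derivatives, so that Lemma~\ref{lem:barbalat} is available. Finally, the
transport equation in \eqref{eq:A2} gives
\begin{equation}\label{eq:transport}
\chi(t,\theta)=v(t+\theta)\qquad(t\geq\tau).
\end{equation}

\section{Asymptotic stability}\label{sec:stab}

\subsection{Decay in the interior}

\begin{lem}\label{lem:interior}
If $v\to0$ and $p|_\Gamma\to0$ in $U$ along a smooth orbit, then $\uac\to0$ and
$p\to0$ in $L^2(\Omega)$.
\end{lem}
\begin{proof}
Let $\kk\in\R^d\setminus\{0\}$ and $\lambda=\pm|\kk|$, so that
$\dir\coloneqq\kk/\lambda$ is a unit vector. Consider the bounded function
\[
a(t)\coloneqq\int_\Omega(p+\dir\cdot\uac)\,e^{\kk\cdot\xx}\dd\xx .
\]
The wave equation and an integration by parts give
\[
\dot a=\lambda a-b,\qquad
b(t)\coloneqq\int_\Gamma(v+p\,\dir\cdot\normal)\,e^{\kk\cdot\xx}\dd\Gamma\to0.
\]
Since $a$ is bounded, it equals
\[
\int_0^\infty e^{-\lambda\sigma}b(t+\sigma)\dd\sigma\quad(\lambda>0),\qquad
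e^{\lambda t}a(0)-\int_0^te^{\lambda\sigma}b(t-\sigma)\dd\sigma\quad(\lambda<0).
\]
In both cases $a\to0$. Adding the two cases eliminates $\uac$ and shows that
$(p(t),e^{\kk\cdot\xx})\to0$.

These exponentials span a dense subspace of $L^2(\Omega)$ by the
Stone--Weierstrass theorem, the missing value $\kk=0$ being a limit of the
others. Hence $p(t)$ tends weakly to zero. As it is bounded in $H^1(\Omega)$, it
tends to zero in $L^2(\Omega)$, and so does $\dot p$ by
Lemma~\ref{lem:barbalat}.

Lastly, write $\uac=\nabla w$ with $\|w\|_{H^1(\Omega)}\leq C\|\uac\|$. Taking
$q=w$ in \eqref{eq:A1} yields $\|\uac\|\leq C'(\|\dot p\|+\nb{v})\to0$.
\end{proof}

\subsection{Decay on the boundary}

Along any smooth orbit, $\|X\|_H^2$ is nonincreasing and has a bounded second
derivative. Lemma~\ref{lem:barbalat} thus gives
\begin{equation}\label{eq:D0}
D(X(t))\to0.
\end{equation}
This applies as well to the smooth orbits $\dot X$ and $X-\dot X$.

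\begin{lem}[Normal velocity]\label{lem:v}
Assume \eqref{eq:S}. Along every smooth orbit, $v(t)+v(t+\tau)\to0$ if the
impedance is critical, and $\dot v\to0$ otherwise.
\end{lem}
\begin{proof}
In the critical case, $D(X(t))=\frac{z_0}{2}\nb{v(t)+v(t-\tau)}^2$ for
$t\geq\tau$, by \eqref{eq:D} and \eqref{eq:transport}, and \eqref{eq:D0} applies.

Otherwise, \eqref{eq:S} implies that $z_0>|z_\tau|$, or $\mu_1\neq0$, or
$\mu_2\neq0$. From $v=\dot\varphi+\xi\varphi$ and
$\dot v=\ddot\psi+\xi\dot\psi$ we get
\[
\frac{\nb{v}^2}{1+\xi^2}\leq\nb{\varphi}^2+\nb{\dot\varphi}^2,\qquad
\frac{\nb{\dot v}^2}{1+\xi^2}\leq\nb{\dot\psi}^2+\nb{\ddot\psi}^2.
\]
Integrating against $\xi\mu_1$ and $\mu_2$, respectively, and using \eqref{eq:D},
\[
\left(\frac{z_0-|z_\tau|}{2}+\int\frac{\xi\dd\mu_1}{1+\xi^2}\right)\nb{v}^2
+\left(\int\frac{\dd\mu_2}{1+\xi^2}\right)\nb{\dot v}^2
\leq D(X)+D(\dot X)\to0 .
\]
One of the two coefficients is positive, so $v\to0$ or $\dot v\to0$. The former
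implies the latter by Lemma~\ref{lem:barbalat}.
\end{proof}

\begin{lem}[Full state]\label{lem:state}
If $v\to0$ along a smooth orbit, then $\dot X\to0$ in $H$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:barbalat}, $\dot v\to0$. Hence $\dot\eta\to0$, and
$\dot\chi\to0$ by \eqref{eq:transport}. Applying \eqref{eq:E2} to $\varphi$, and
\eqref{eq:E1} to $\dot\psi$ with $\dot v$ in place of $v$, we obtain
\[
\int(1+\xi)\nb{\dot\varphi}^2\dd\mu_1+\int(1+\xi)\nb{\dot\psi}^2\dd\mu_2
\leq C\bigl(\nb{v}^2+\nb{\dot v}^2\bigr)+2D(X-\dot X)\to0 .
\]
Thus $\dot m\to0$ in $M$. The orbit $\dot X$ satisfies the same hypothesis as
$X$, so $\ddot m\to0$ as well, and \eqref{eq:L} gives
\[
\dot p|_\Gamma=\hat z(1)\dot v+L(\dot m-\ddot m)\to0.
\]
Lemma~\ref{lem:interior}, applied to $\dot X$, shows that
$(\dot\uac,\dot p)\to0$.
\end{proof}

\subsection{Undamped states and proof of the theorem}

\begin{lem}[Stationary states]\label{lem:inj}
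The operator $\opA$ is injective if and only if \eqref{eq:S} holds.
\end{lem}
\begin{proof}
If $\opA X=0$, then $\chi\equiv\eta=v$, $\varphi=v/\xi$, and $\psi=v/\xi$.
Consequently,
\[
0=D(X)=(z_0+z_\tau)\nb{v}^2+\int\frac{\nb{v}^2}{\xi}\dd\mu_1,\qquad
\int\frac{\nb{v}^2}{\xi}\dd\mu_2\leq\|m\|_M^2<\infty.
\]
Under \eqref{eq:S} this forces $v=0$, hence $m=0$ and $p|_\Gamma=0$.
Lemma~\ref{lem:interior}, applied to the constant orbit, gives $X=0$.

If \eqref{eq:S} fails, take $p=0$, a nonzero constant vector $\uac$,
$v=\uac\cdot\normal$, and $m$ as above. This is a nonzero element of $\ker\opA$.
\end{proof}

\begin{lem}[Antiperiodic states]\label{lem:res}
For a critical impedance, $I+\opT(\tau)$ is injective if and only if the
impedance is not resonant.
\end{lem}
\begin{proof}
If $\opT(\tau)X_0=-X_0\neq0$, the orbit of $X_0$ is $2\tau$-periodic and has a
nonzero Fourier coefficient $X=\int_0^{2\tau}e^{-i\omega t}\opT(t)X_0\dd t$. It
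satisfies $\opT(t)X=e^{i\omega t}X$ and $\opT(\tau)X=-X$. So $I+\opT(\tau)$ fails
to be injective exactly when $\opA$ has an eigenvalue $i\omega$ with
$e^{i\omega\tau}=-1$.

For such an $\omega$ and $\dot X=i\omega X$, equations \eqref{eq:A1} and
\eqref{eq:A2} read
\[
\uac=-\frac{\nabla p}{i\omega},\quad-\Delta p=\omega^2p,\quad
v=-\frac{\partial_np}{i\omega}\in U,\quad\chi=e^{i\omega\theta}v,\quad\eta=v,
\]
and \eqref{eq:A3} becomes $p|_\Gamma=i\omega z_1v=-z_1\partial_np$. The
eigenvectors thus correspond to the nonzero solutions of \eqref{eq:res}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Generation was proven in Section~\ref{sec:wp}. If \eqref{eq:S} fails or the
impedance is resonant, Lemmas~\ref{lem:inj} and \ref{lem:res} provide a nonzero
periodic orbit.

Assume now that \eqref{eq:S} holds and that the impedance is not resonant. Let
$R\coloneqq(I-\opA)^{-1}$, so that $I-R=-\opA R$. Set $K\coloneqq-\opT(\tau)$ in
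the critical case and $K\coloneqq R$ otherwise. The contractions $R$ and $K$
commute with each other and with the semigroup, and they preserve
$\dom(\opA^\infty)$.

Let $X_0\in\dom(\opA^\infty)$. By Lemma~\ref{lem:v} applied to the orbit of
$RX_0$, the normal velocity tends to zero along the orbit of $(I-K)RX_0$.
Lemma~\ref{lem:state} then gives
\[
\opT(t)(I-R)(I-K)X_0=-\opA\opT(t)(I-K)RX_0\to0 .
\]
The bounded operators $I-R$ and $I-K$ are injective by Lemmas~\ref{lem:inj} and
\ref{lem:res}, so they have dense range by Lemma~\ref{lem:range}. Hence the
states $(I-R)(I-K)X_0$ with $X_0\in\dom(\opA^\infty)$ are dense in $H$. Since
$\|\opT(t)\|\leq1$, every orbit tends to zero.
\end{proof}

\begin{rem}[Admittance]
The admittance formulation, also mentioned in \cite{MHM}, is obtained by
exchanging $v$ and $p|_\Gamma$ in \eqref{eq:A2} and \eqref{eq:A3}. The same
exchange carries the proof over, because the supplied power $\Re(p,v)_\Gamma$ and
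the hypothesis of Lemma~\ref{lem:interior} are symmetric in these two quantities.
The boundary term in the variational problem becomes
$(\hat z(1)p+Lf,q)_\Gamma$, the stationary state in Lemma~\ref{lem:inj} has
$(\uac,p)=(\boldsymbol{0},1)$, and the boundary condition in \eqref{eq:res}
becomes $\partial_np=z_1\omega^2p$.
\end{rem}

\section{Conclusions and perspectives}

The asymptotic stability of \eqref{eq:wave} with the impedance \eqref{eq:z} has
been derived from the energy balance and one family of explicit test functions.
Compactness is used only for the pressure in $\Omega$ and never for the memory
variables. This is how the obstacle to the invariance principle described in
\cite[App.~B]{MHM} is avoided.

Two questions are left open. The first is the conjecture that closes \cite{MHM},
on positive-real impedances without isolated singularities on the imaginary axis.
Example~\ref{ex:res} shows that it needs a nonresonance hypothesis. Since
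Lemma~\ref{lem:interior} does not use the form of the IBC, an extension of the
present proof would mainly require analogues of Lemmas~\ref{lem:v} and
\ref{lem:state} for a general dissipative realization.

The second is damping on only a part of the boundary. The exponential test
functions need both $p$ and $\uac\cdot\normal$ to decay on the whole of $\Gamma$,
so the argument does not apply to that case as it stands.

\appendix
\section{Miscellaneous results}\label{app:misc}

\subsection{Sobolev spaces}

We use the following facts on a bounded open set $\Omega$ with Lipschitz boundary
\cite{Necas}. The embedding $H^1(\Omega)\subset L^2(\Omega)$ is compact. The
trace $H^1(\Omega)\to L^2(\Gamma)$ is bounded and has dense range, and the usual
integration by parts formula holds in $H^1(\Omega)$. By the
Poincar\'e--Wirtinger inequality on each of the finitely many components of
$\Omega$, every $\uac\in\nabla H^1(\Omega)$ can be written as $\nabla w$ with
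$\|w\|_{H^1(\Omega)}\leq C\|\uac\|$. In particular, $\nabla H^1(\Omega)$ is
closed in $L^2(\Omega)^d$.

\subsection{Contraction semigroups}

Let $\opA$ be a linear operator on a Hilbert space such that
$\Re(\opA X,X)\leq0$ on $\dom(\opA)$ and $I-\opA$ is onto. Then $\opA$ generates
a strongly continuous semigroup of contractions (Lumer--Phillips),
$(I-\opA)^{-1}$ is a contraction, and $\dom(\opA^\infty)$ is dense
\cite[Chap.~1, Thms.~2.7, 4.3, and 4.6]{Pazy}.

\begin{thebibliography}{99}

\bibitem{AB} W. Arendt and C. J. K. Batty, Tauberian theorems and stability of
one-parameter semigroups, \emph{Trans. Amer. Math. Soc.}, 306 (1988), 837--852.

\bibitem{Barbalat} I. Barb\u{a}lat, Syst\`emes d'\'equations diff\'erentielles
d'oscillations non lin\'eaires, \emph{Rev. Math. Pures Appl.}, 4 (1959),
267--270.

\bibitem{Bomisso} G. J.-M. Bomisso, Two-sided decay transfer and saturation in
abstract second-order systems with completely monotone memory,
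arXiv:2612.06522.

\bibitem{DFMP} W. Desch, E. Fa\v{s}angov\'a, J. Milota and G. Propst,
Stabilization through viscoelastic boundary damping: a semigroup approach,
\emph{Semigroup Forum}, 80 (2010), 405--415.

\bibitem{ESZ} J. Esterle, E. Strouse and F. Zouakia, Stabilit\'e asymptotique de
certains semi-groupes d'op\'erateurs et id\'eaux primaires de $L^1(\R^+)$,
\emph{J. Operator Theory}, 28 (1992), 203--227.

\bibitem{Ikehata} M. Ikehata, Extracting discontinuity using the probe and
enclosure methods, arXiv:2006.12728.

\bibitem{KT} Y. Katznelson and L. Tzafriri, On power bounded operators,
\emph{J. Funct. Anal.}, 68 (1986), 313--328.

\bibitem{LV} Yu. I. Lyubich and Q. P. V\~u, Asymptotic stability of linear
differential equations in Banach spaces, \emph{Studia Math.}, 88 (1988), 37--42.

\bibitem{MP05} D. Matignon and C. Prieur, Asymptotic stability of linear
conservative systems when coupled with diffusive systems, \emph{ESAIM Control
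Optim. Calc. Var.}, 11 (2005), 487--507.

\bibitem{MP14} D. Matignon and C. Prieur, Asymptotic stability of
Webster--Lokshin equation, \emph{Math. Control Relat. Fields}, 4 (2014),
481--500.

\bibitem{MHM} F. Monteghetti, G. Haine and D. Matignon, Asymptotic stability of
the multidimensional wave equation coupled with classes of positive-real
impedance boundary conditions, \emph{Math. Control Relat. Fields}, 9 (2019),
759--791; arXiv:1812.04844.

\bibitem{Montseny} G. Montseny, Diffusive representation of pseudo-differential
time-operators, \emph{ESAIM Proc.}, 5 (1998), 159--175.

\bibitem{Necas} J. Ne\v{c}as, \emph{Direct Methods in the Theory of Elliptic
Equations}, Springer, 2012.

\bibitem{NPS} S. Nicaise, L. Paunonen and D. Seifert, Stability of abstract
coupled systems, arXiv:2403.15253.

\bibitem{NP} S. Nicaise and C. Pignotti, Stability and instability results of the
wave equation with a delay term in the boundary or internal feedbacks,
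\emph{SIAM J. Control Optim.}, 45 (2006), 1561--1585.

\bibitem{Pazy} A. Pazy, \emph{Semigroups of Linear Operators and Applications to
Partial Differential Equations}, Springer, 1983.

\bibitem{RSN} F. Riesz and B. Sz.-Nagy, \emph{Functional Analysis}, Ungar, 1955.

\bibitem{Stahn} R. Stahn, On the decay rate for the wave equation with
viscoelastic boundary damping, arXiv:1701.01013.

\end{thebibliography}
\end{document}
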